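\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title[Sharp asymptotics for OU-processes on Lie groups]
{Sharp asymptotics for Ornstein-Uhlenbeck processes on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the natural Ornstein-Uhlenbeck process (OU-process) of Baudoin, Hairer
and Teichmann, whose invariant law is the hypoelliptic heat kernel measure at
time $\tau$ on a connected Lie group $G$. Its spectral gap is known to be at
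least $c/\tau$ for small $\tau$, with an unspecified constant $c$. We show that
$\tau$ times the gap, and $\tau$ times every other eigenvalue, converges to the
corresponding eigenvalue on the tangent group. On every non-compact $G$ the
threshold for $L^{q_1}$--$L^{q_2}$ boundedness of the semigroup is exactly
Nelson's Gaussian threshold. On stratified groups we obtain a Weyl law.

These results rest on asymptotically sharp bounds for the logarithmic
derivatives of the heat kernel, valid on the whole group. The bounds prove a
conjecture of Baudoin, Hairer and Teichmann, and they give the Li--Yau
inequality with every parameter $\alpha>1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected Lie group with right Haar measure $\mu$, and let
$V_1,\dots,V_d$ be left-invariant vector fields generating its Lie algebra. The
diffusion
\[
dX_t=\sum_{i=1}^d V_i(X_t)\circ dB^i_t,\qquad X_0=e,
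\]
has generator $\cL=\frac12\sum V_i^2$ and a smooth positive density $p_t$ with
respect to $\mu$. We write $\nabla f=(V_1f,\dots,V_df)$, and $|x|$ for the
Carnot-Carath\'eodory distance from $e$ to $x$. For $\tau>0$, the natural
OU-process of Baudoin, Hairer and Teichmann \cite{BHT} is the diffusion $Y$ with
generator
\[
\cL^\tau=\cL+\tfrac12\nabla\log p_\tau\cdot\nabla .
\]
It is reversible for the probability measure $\nu_\tau=p_\tau\mu$.

The main result of \cite{BHT} turns the Driver--Melcher inequality \cite{DM,Me}
into a spectral gap for $\cL^\tau$, of size at least $1/(2K\tau)$ on free
nilpotent groups and on $SU(2)$. The stronger gradient inequality of H.-Q.~Li
\cite{Li,BBBC} gives a logarithmic Sobolev inequality. Baudoin and Yang
\cite{BY} have recently established Li's inequality on all connected Lie groups,
with a constant uniform in time under polynomial growth. They also prove a
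Li--Yau inequality with some parameter $\alpha$, and bounds which for bounded
times read
\begin{equation}\label{e:BY}
\partial_t\log p_t(x)\ge c\,\frac{|x|^2}{t^2}-\frac Ct,\qquad
|\nabla\log p_t(x)|\le C\Bigl(\frac{|x|}t+\frac1{\sqrt t}\Bigr).
\end{equation}
Thus the orders of magnitude are known. Our aim is to find the sharp constants,
on an arbitrary connected Lie group.

The first step is to prove that, for all $\eps,T>0$, all $t\le T$ and all
$x\in G$,
\[
\bigl|2t^2\partial_t\log p_t(x)-|x|^2\bigr|\le\eps|x|^2+C_{\eps,T}\,t,\qquad
t^2|\nabla\log p_t(x)|^2\le(1+\eps)|x|^2+C_{\eps,T}\,t
\]
(Theorem \ref{t:kernel}). The cut locus and abnormal geodesics are not excluded.
The first estimate proves the conjecture in \cite[Remark 3.4]{BHT}. Together, the
two give the Li--Yau inequality for every $\alpha>1$ (Corollary \ref{c:LY}).

We then turn to the eigenvalues $0=\lambda_0(\tau)<\lambda_1(\tau)\le\cdots$ of
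$-\cL^\tau$. Theorem \ref{t:spec} replaces the lower bound for the gap by
\[
\lim_{\tau\to0}\tau\lambda_k(\tau)=\hat\lambda_k\qquad(k\ge1),
\]
where $\hat\lambda_k$ is the $k$-th eigenvalue of the natural OU-process, at
$\tau=1$, on the tangent stratified group. We have $0<\hat\lambda_1\le\frac12$,
and the Gaussian value $\frac12$ occurs only if $\cL$ is elliptic. On a
stratified group, Theorem \ref{t:weyl} gives the asymptotics of the eigenvalue
counting function, with an explicit constant.

Although the gap depends on the group, the threshold for hyperboundedness does
not. By Theorem \ref{t:nelson}, $e^{s\cL^\tau}$ maps $L^{q_1}(\nu_\tau)$
boundedly into $L^{q_2}(\nu_\tau)$ if
\[
q_2-1<(q_1-1)e^{s/\tau},
\]
and on a non-compact group it fails to do so if the opposite strict inequality
holds. This is the threshold found by Nelson \cite{Ne} for the Gaussian measure.

Two older ideas are important in the proofs. One is Margulis' analysis of
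positive harmonic functions on nilpotent groups \cite{Ma}. The other is the
splitting of a Markov operator into commuting positive parts, familiar from the
zero-two law \cite{OS}. We use it to show that $\log p_t(x)$ is almost convex in
$t$, so that Varadhan's formula may be differentiated. The results of \cite{BY}
are not used.

\section{Preparations from subelliptic analysis}

We may assume that the $V_i$ are linearly independent, since passing to a
suitable basis of their span changes neither $\cL$ nor $|\nabla f|$. For a word
$I=(i_1,\dots,i_k)$, possibly empty, put $V_I=V_{i_1}\cdots V_{i_k}$ and $|I|=k$.
The distance between $x$ and $y$ is $|x^{-1}y|$. Closed balls are compact,
minimizing geodesics exist, and $\mu(B(e,R))\le Ce^{CR}$.

Define the character $m$ by $\mu(xA)=m(x)\mu(A)$. Then $\nabla\log m$ is
constant, so $|\log m(x)|\le C|x|$. The semigroup $P_t=e^{t\cL}$ has the
symmetric kernel $p_t(x,y)=p_t(x^{-1}y)/m(x)$ with respect to $\mu$. In
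particular,
\begin{equation}\label{e:sym}
p_t(y)=p_t(y^{-1})/m(y),\qquad P_sp_t=p_{t+s}.
\end{equation}

Let $\fg_j$ be the span of the brackets of the $V_i$ of length at most $j$. Put
$\fm_1=\fg_1$, choose complements $\fg_j=\fg_{j-1}\oplus\fm_j$, and set
$Q=\sum j\dim\fm_j$.

Throughout, $T<\infty$ is an arbitrary time horizon. Constants $c,C>0$ may depend
on $G$, the $V_i$, $T$, and a small parameter $\eps$ when one is present. We use
the following classical facts. For (a) and (b) see
\cite[Chapters V and IX]{VSC}, and also \cite{St} for (b). For (c) see
\cite{NSW}.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item[(a)] For every word $I$ there is a constant $C_I$ such that, if $r^2\le T$
and $u$ is a positive solution of $\partial_tu=\cL u$ on
$(t-r^2,\infty)\times B(x,2r)$, then
\begin{equation}\label{e:H}
r^{|I|}|V_Iu(t,x)|\le C_I\,u(t+r^2,x).
\end{equation}
\item[(b)] For every $\eps>0$, all $t\le T$ and all $x\in G$,
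\begin{equation}\label{e:G}
c\,t^{-Q/2}e^{-C|x|^2/t}\le p_t(x)\le C\,t^{-Q/2}e^{-(1-\eps)|x|^2/2t}.
\end{equation}
\item[(c)] For $\xi=\sum\xi_j$ near $0$, with $\xi_j\in\fm_j$, the distance
$|\exp\xi|$ is comparable to $\sum\|\xi_j\|^{1/j}$.
\end{enumerate}
\end{theorem}

We next recall the tangent group. Let $\delta_r$ act on $\fm_j$ as
multiplication by $r^j$. As $r\to0$, the brackets
$[\xi,\eta]_r=\delta_r^{-1}[\delta_r\xi,\delta_r\eta]$ converge to a stratified
Lie bracket on $\fg$. The corresponding simply connected group, identified with
$\fg$, is denoted by $\hat G$. Objects attached to $\hat G$ carry a hat. If $G$
is stratified, with the $V_i$ a basis of the first layer, then $\hat G=G$.

For small $r$, the map $\Phi_r=\exp\circ\,\delta_r$ is a diffeomorphism on any
given bounded subset of $\fg$. The pull-back of $rV_i$ is
\[
V_i^r(\xi)=\frac{\operatorname{ad}^r_\xi}{1-e^{-\operatorname{ad}^r_\xi}}\,V_i,
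\qquad \operatorname{ad}^r_\xi=[\xi,\cdot\,]_r,
\]
so $V_i^r\to\hat V_i$ in $C^\infty_{loc}$. Moreover
$r^{-Q}\Phi_r^*\mu=J_r\hat\mu$, where $\hat\mu$ is a suitably normalized Lebesgue
measure and $J_r\to1$ locally uniformly. By Theorem \ref{t:known}(c), for small
$r$ every compact set is mapped by $\Phi_r$ into a ball $B(e,Lr)$, with $L$
independent of $r$. Conversely, $B(e,Lr)$ lies in the image of a compact set
independent of $r$.

\begin{lemma}\label{l:tangent}
\begin{enumerate}
\item[(a)] Let $r_n\to0$. If $V_I^{r_n}f_n$ is locally bounded uniformly in $n$,
for every word $I$, then a subsequence of $(f_n)$ converges in
$C^\infty_{loc}(\fg)$.
\item[(b)] The functions $p^r=r^Qp_{r^2}\circ\Phi_r$ converge to $\hat p_1$ in
$C^\infty_{loc}(\fg)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose brackets of the $\hat V_i$ that form a frame. On a compact set, the same
brackets of the $V_i^r$ form a frame for small $r$. Hence every coordinate
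derivative is a finite combination of the $V_I^r$ with uniformly bounded
coefficients. This gives (a).

By \eqref{e:H}, \eqref{e:G} and (a), the family $p^r$ is precompact as $r\to0$.
Until it leaves a compact set, $\Phi_r^{-1}(X_{r^2t})$ solves the Stratonovich
equation with vector fields $V_i^r$. Solutions depend continuously on the
coefficients, and the limiting equation does not explode. Hence
$p^rJ_r\hat\mu\to\hat p_1\hat\mu$ vaguely, which identifies the limit.
\end{proof}

Finally, $\cL^\tau$ denotes the self-adjoint operator of the form
$\frac12\int|\nabla f|^2d\nu_\tau$. Its form domain consists of all
$f\in L^2(\nu_\tau)$ with $\nabla f\in L^2(\nu_\tau)$. Cutting off and mollifying
on the left shows that $C_0^\infty(G)$ is a form core. By
\cite[Proposition 3.1]{BHT} and its proof, $Y$ does not explode and its semigroup
is $\cP^\tau_s=e^{s\cL^\tau}$. For $f\in C_0^\infty(G)$ and $g=f\sqrt{p_\tau}$,
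an integration by parts gives
\begin{equation}\label{e:ground}
\int|\nabla f|^2d\nu_\tau=\int\bigl(|\nabla g|^2+F_\tau g^2\bigr)d\mu,\qquad
F_\tau=\partial_\tau\log p_\tau-\tfrac14|\nabla\log p_\tau|^2 .
\end{equation}

\section{A uniform Varadhan formula on Lie groups}

We start with a Liouville-type statement on the tangent group. It is a variant of
the theorem of Margulis \cite{Ma}.

\begin{lemma}\label{l:liouville}
Let $h>0$ be smooth on $\hat G$, with $\hat\cL h=\frac12h$ and
$|\hat V_Ih|\le A_Ih$ for all words $I$ and some constants $A_I$. Then
$|\hat\nabla h|\le h$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of all such functions, with the given constants, that
satisfy $h(e)=1$. They obey a common bound $|\hat\nabla\log h|\le A$. So
$\mathcal H$ is compact in $C^\infty_{loc}$. It is also stable under
$h\mapsto h(x\,\cdot)/h(x)$.

Suppose that the left-invariant fields of the layers above $\fm_j$ annihilate
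$\mathcal H$. This is trivially true for the top layer. Let $Z\in\fm_j$, and let
$h$ attain $M=\max_{\mathcal H}Zh(e)$. By translation, $w=Mh-Zh$ is nonnegative,
and $w(e)=0$. The commutator
\[
[\hat V_i^2,Z]=2\hat V_i[\hat V_i,Z]-[\hat V_i,[\hat V_i,Z]]
\]
annihilates $h$, so $\hat\cL w=\frac12w$. Bony's strong maximum principle
\cite{Bo} gives $w=0$, that is, $Zh=Mh$.

If $j\ge2$, then for all $\sigma>0$,
\[
|M|\sigma=|\log h(\exp\sigma Z)|\le A\sigma^{1/j}|\exp Z|.
\]
Hence $M=0$. Applying this to $\pm Z$ and translating, we see that $Z$
annihilates $\mathcal H$. We can therefore descend to $j=1$.

Now choose the unit vector $Z=\sum z_i\hat V_i$ for which $M$ is largest. Then
all elements of $\mathcal H$ satisfy $|\hat\nabla h|\le Mh$. For the maximizer,
$Zh=Mh$ forces $\hat V_ih=Mz_ih$ for each $i$. Thus $2\hat\cL h=M^2h$, and $M=1$.
\end{proof}

\begin{corollary}\label{c:blowup}
Let $r_n\to0$ and $L_n\to\infty$. Let $h_n$ be smooth and positive on
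$B_n=B(x_n,L_nr_n)\subset G$, with
\[
r_n^{|I|}|V_Ih_n|\le A_Ih_n\ \text{ on }B_n\text{ for all }I,\qquad
\sup_{B_n}\bigl|r_n^2\cL h_n/h_n-\tfrac12\bigr|\to0 .
\]
Then $\limsup r_n|\nabla\log h_n(x_n)|\le1$.
\end{corollary}

\begin{proof}
Integrating the gradient bound along geodesics shows that the functions
$\xi\mapsto h_n(x_n\Phi_{r_n}(\xi))/h_n(x_n)$ are locally bounded above and away
from zero, uniformly in $n$. By Lemma \ref{l:tangent}(a), every subsequence has a
further subsequence converging in $C^\infty_{loc}$. Lemma \ref{l:liouville}
applies to the limit.
\end{proof}

Gaussian lower bounds with an almost optimal exponent go back to L\'eandre
\cite{Le} and Varopoulos \cite{Va}. We need one that is uniform on the whole
group, so we include a proof. From now on we write, for $x\ne e$,
\begin{equation}\label{e:scales}
\rho=\frac{|x|^2}t,\qquad r=\frac t{|x|},\qquad\text{so that}\quad
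r^2=\frac t\rho,\quad |x|=\rho r .
\end{equation}

\begin{proposition}\label{p:varadhan}
For every $\eps>0$, all $t\le T$ and all $x\in G$,
\begin{equation}\label{e:lower}
p_t(x)\ge c\,t^{-Q/2}e^{-(1+\eps)|x|^2/2t}.
\end{equation}
Consequently, uniformly in $t\le T$,
\begin{equation}\label{e:varadhan}
\log\bigl(t^{Q/2}p_t(x)\bigr)=-(1+o(1))\,\rho/2\qquad\text{as }\rho\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:G} we may assume that $\rho$ is large, and hence that $r$ is small.
Fix $\eta\in(0,\frac14]$ and put $\beta=\eta^2/64$. The resolvent kernel
\[
g(y)=\int_0^\infty e^{-s/2r^2}p_s(y)\,ds
\]
is smooth away from $e$, where it solves $r^2\cL g=\frac12g$. Applying
\eqref{e:H} to $e^{s/2r^2}g(y)$ gives $r^{|I|}|V_Ig|\le e^{1/2}C_Ig$ for
$|y|>2r$. By Corollary \ref{c:blowup} and an argument by contradiction, there is
an $L$ such that, for all small $r$,
\[
r|\nabla\log g(y)|\le1+\beta\qquad\text{whenever }|y|\ge Lr .
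\]
For $|y|=Lr$, the lower bound in \eqref{e:G} gives
$g(y)\ge cr^{2-Q}=ct^{1-Q/2}\rho^{Q/2-1}$. We integrate along a minimizing
geodesic from $e$ to $x$. For large $\rho$ this yields
\begin{equation}\label{e:resolvent}
\int_0^\infty e^{-\theta\rho/2}p_{\theta t}(x)\,d\theta=\frac{g(x)}t
\ge t^{-Q/2}e^{-(1+2\beta)\rho}.
\end{equation}

Only $\theta$ near $1$ matters in this integral. Indeed,
$p_{\theta t}\le\sup p_t\le Ct^{-Q/2}$ for $\theta\ge4$, so this range
contributes at most $Ct^{-Q/2}e^{-2\rho}$. For $\theta\le4$ and $\rho\ge1$,
\eqref{e:G} gives $p_{\theta t}(x)\le Ct^{-Q/2}e^{-(1-2\beta)\rho/2\theta}$. If
also $|\theta-1|\ge\eta$, then $\theta+1/\theta\ge2+16\beta$. This range
therefore contributes at most $Ct^{-Q/2}e^{-(1-2\beta)(1+8\beta)\rho}$.

Both contributions are negligible compared with the right side of
\eqref{e:resolvent}. So there is a $\theta\in[1-\eta,1+\eta]$ with
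\[
p_{\theta t}(x)\ge t^{-Q/2}e^{-(1+2\beta)\rho+(1-\eta)\rho/2}
\ge t^{-Q/2}e^{-(1+2\eta)\rho/2}.
\]
Put $t'=(1+2\eta)t$. Since $0<t'-\theta t\le\theta t$, \eqref{e:H} gives
\[
p_{t'}(x)\ge c\,p_{\theta t}(x)\ge c\,(t')^{-Q/2}e^{-(1+2\eta)^2|x|^2/2t'} .
\]
As $\eta$ is arbitrary, this proves \eqref{e:lower}. Combining it with
\eqref{e:G} gives \eqref{e:varadhan}.
\end{proof}

\section{Logarithmic derivatives of the heat kernel}

To differentiate \eqref{e:varadhan} we need a substitute for convexity in time.
Let $H$ be the constant in \eqref{e:H} for the empty word. Then
$p_s(x,y)\le Hp_{2s}(x,y)$ for all $s\le T$ and $x,y\in G$.

\begin{lemma}\label{l:convex}
Fix $x\in G$ and $s\le T$, and put $b(t)=p_{t-s}(x)/p_t(x)$. Then
\[
b(t-s)\ge b(t)-\frac{4Hs}t\qquad\text{for all }t\ge8s .
\]
\end{lemma}

\begin{proof}
The operators $A=H^{-1}P_s$ and $D=P_{2s}-A$ commute and have nonnegative
kernels. Let $N$ be the largest integer with $2Ns<t$. Then
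$N-1\ge t/(2s)-2\ge t/(4s)$. Since $p_t=(A+D)^Np_{t-2Ns}$, the numbers
\[
w_k=\binom Nk\frac{(A^kD^{N-k}p_{t-2Ns})(x)}{p_t(x)},\qquad0\le k\le N,
\]
form a probability distribution. By the binomial theorem,
\[
\sum_kk\,w_k=\frac NH\,b(t),\qquad
\sum_kk(k-1)\,w_k=\frac{N(N-1)}{H^2}\,b(t)\,b(t-s).
\]
The variance of this distribution is nonnegative, which means that
\[
(N-1)\,b(t-s)\ge N\,b(t)-H .
\]
Hence $b(t-s)\ge b(t)-H/(N-1)$.
\end{proof}

\begin{proposition}\label{p:ratio}
Let $t_n\le T$ and $x_n\in G$, and define $\rho_n,r_n$ by \eqref{e:scales}. If
$\rho_n\to\infty$ and $s_n/r_n^2\to\sigma\in(0,\infty)$, then
\[
\frac{p_{t_n-s_n}(x_n)}{p_{t_n}(x_n)}\longrightarrow e^{-\sigma/2}.
\]
\end{proposition}

\begin{proof}
We drop the index $n$. Note that $s/t\sim\sigma/\rho\to0$. Fix
$\eta\in(0,\frac12)$ and let $k=\lfloor\eta t/s\rfloor$, so that
$k\sim\eta\rho/\sigma$. For large $n$ and $0\le j\le k$, iterating Lemma
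\ref{l:convex} gives
\[
b(t-js)\ge b(t)-8H\eta,\qquad b(t+js)\le b(t)+4H\eta .
\]
The products of consecutive values of $b$ telescope. Therefore
\[
\Bigl(\frac{p_t(x)}{p_{t+ks}(x)}\Bigr)^{1/k}-4H\eta\;\le\;b(t)\;\le\;
\Bigl(\frac{p_{t-ks}(x)}{p_t(x)}\Bigr)^{1/k}+8H\eta .
\]
By \eqref{e:varadhan}, the two $k$-th roots converge to
$\exp(-\frac{\sigma}{2(1+\eta)})$ and $\exp(-\frac{\sigma}{2(1-\eta)})$
respectively. Let $\eta\to0$.
\end{proof}

\begin{theorem}\label{t:kernel}
For all $\eps,T>0$ there is a constant $C$ such that, for all $t\le T$ and
$x\in G$,
\begin{align}
\bigl|2t^2\partial_t\log p_t(x)-|x|^2\bigr|&\le\eps|x|^2+Ct,\label{e:time}\\
t^2|\nabla\log p_t(x)|^2&\le(1+\eps)|x|^2+Ct.\label{e:space}
\end{align}
\end{theorem}

\begin{proof}
Where $\rho$ is bounded, \eqref{e:H} and \eqref{e:G} give
$t^{|I|/2}|V_Ip_t|\le C_Ip_{2t}\le Cp_t$, and both estimates follow. It remains
to show that, along every sequence with $t_n\le T$ and $\rho_n\to\infty$,
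\begin{equation}\label{e:goal}
r_n^2\,\partial_t\log p_{t_n}(x_n)\to\tfrac12,\qquad
\limsup r_n|\nabla\log p_{t_n}(x_n)|\le1 .
\end{equation}

Apply Proposition \ref{p:ratio} at time $t+r^2$, with $s=r^2$. It shows that
$p_{t+r^2}(x)/p_t(x)\to e^{1/2}$ as $\rho\to\infty$, uniformly in $t\le T$. By
\eqref{e:H}, there is then a $\rho_0$ such that
\begin{equation}\label{e:rough}
r^{|I|}|V_Ip_t(x)|\le2C_I\,p_t(x)\qquad\text{for all }I\text{, whenever }
\rho\ge\rho_0 .
\end{equation}

Let $\phi_n(\sigma)=p_{t_n-\sigma r_n^2}(x_n)/p_{t_n}(x_n)$ for
$0\le\sigma\le1$. The heat equation and \eqref{e:rough} give
$|\phi_n'|+|\phi_n''|\le C\phi_n$ for large $n$. Since $\phi_n(0)=1$, the second
derivatives are uniformly bounded, and so
\[
|\phi_n(\sigma)-1-\sigma\phi_n'(0)|\le C\sigma^2 .
\]
By Proposition \ref{p:ratio}, $\phi_n(\sigma)\to e^{-\sigma/2}$. Letting first
$n\to\infty$ and then $\sigma\to0$, we get $\phi_n'(0)\to-\frac12$. This is the
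first assertion in \eqref{e:goal}.

For the second, take $h_n=p_{t_n}$ and $L_n=\sqrt{\rho_n}$. We have $r_n\to0$,
and $|y|/|x_n|\to1$ uniformly for $y\in B(x_n,L_nr_n)$. So \eqref{e:rough} and
the first assertion, applied at the points $(t_n,y)$, verify the hypotheses of
Corollary \ref{c:blowup}.
\end{proof}

\begin{remark}
By \eqref{e:time}, $t^2\partial_t\log p_t(x)\to|x|^2/2$ as $t\to0$, uniformly on
compact sets. This is the conjecture of \cite[Remark 3.4]{BHT}, where the
distance is normalized so that the factor $\frac12$ is absent. Off the cut locus
it follows from the expansion of Ben Arous \cite{BA}. Neel and Sacchelli
\cite{NS} treat logarithmic derivatives at the cut locus when there are no
abnormal minimizers.
\end{remark}

\begin{corollary}\label{c:LY}
For every $\alpha>1$ there is a constant $C$ such that $u=P_tf$ satisfies
\[
\tfrac12|\nabla\log u|^2-\alpha\,\partial_t\log u\le C\Bigl(1+\frac1t\Bigr)
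\]
for all $t>0$ and all bounded continuous $f\ge0$, $f\not\equiv0$. On a stratified
group the right side can be replaced by $C/t$.
\end{corollary}

\begin{proof}
Use Theorem \ref{t:kernel} with $1+\eps\le\alpha(1-\eps)$. For $t\le1$ it gives
\[
\frac{|\nabla p_t|^2}{2p_t}\le\alpha\,\partial_tp_t+\frac Ct\,p_t .
\]
By left invariance the same holds for $p_t(\cdot,y)=p_t(y^{-1}\cdot)/m(y)$.
Integrate against $f(y)\mu(dy)$ and use the Cauchy--Schwarz inequality. For
$t>1$, write $P_tf=P_1(P_{t-1}f)$. On a stratified group, use the dilations to
reduce to $t=1$.
\end{proof}

\begin{remark}
The range $\alpha>1$ is the one obtained by Li and Yau \cite{LY} under a lower
Ricci bound. It is not a consequence of the general theory of \cite{BY}: the
Euclidean books of \cite[Proposition 9.5]{BY} satisfy the scale-invariant
inequality only for $\alpha\ge4$ or more. No $\alpha<1$ is possible
\cite[Lemma 2.12]{BY}. We make no claim about $\alpha=1$.
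\end{remark}

\section{The spectrum of natural OU-processes}

Theorem \ref{t:kernel} bounds the potential in \eqref{e:ground}. For every
$\eps\in(0,1)$ and $\tau\le T$,
\begin{equation}\label{e:F}
F_\tau(x)\ge(1-\eps)\frac{|x|^2}{4\tau^2}-\frac C\tau .
\end{equation}
Hence, for $f$ in the form domain and $g=f\sqrt{p_\tau}$,
\begin{equation}\label{e:U}
\tau\int|\nabla g|^2d\mu+(1-\eps)\int\frac{|x|^2}{4\tau}\,g^2d\mu
\le\tau\int|\nabla f|^2d\nu_\tau+C\int f^2d\nu_\tau .
\end{equation}
We also need two smoothing estimates, for $s\le T$:
\begin{equation}\label{e:smooth}
\|g-P_sg\|_{L^2(\mu)}^2\le\frac s2\int|\nabla g|^2d\mu,\qquad
s^{|I|/2}|V_IP_sg(x)|\le\frac{C_I'\,\|g\|_{L^2(\mu)}}{s^{Q/4}\,m(x)^{1/2}} .
\end{equation}
The first follows from the spectral theorem. For the second, apply \eqref{e:H} to
the positive and negative parts of $g$, and use
$P_{2s}|g|(x)\le p_{4s}(x,x)^{1/2}\|g\|_{L^2(\mu)}$.

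\begin{theorem}\label{t:spec}
On every connected Lie group, $-\cL^\tau$ has discrete spectrum
$0=\lambda_0(\tau)<\lambda_1(\tau)\le\cdots$. Let $\hat\lambda_k$ be the
eigenvalues of the natural OU-process on $\hat G$ at $\tau=1$. Then
\[
\lim_{\tau\to0}\tau\lambda_k(\tau)=\hat\lambda_k\qquad\text{for every }k .
\]
Moreover $0<\hat\lambda_1\le\frac12$, with $\hat\lambda_1=\frac12$ if and only if
$V_1,\dots,V_d$ span $\fg$.
\end{theorem}

\begin{proof}
Fix $\tau$, and let $f$ range over a bounded subset of the form domain. The
functions $g$ are precompact in $L^2_{loc}$ by \eqref{e:U} and \eqref{e:smooth}.
Their tails are uniformly small by \eqref{e:U}. So the resolvent is compact. The
eigenvalue $0$ is simple because $\nabla f=0$ forces $f$ to be constant. All of
this applies to $\hat G$ as well.

Now put $r=\sqrt\tau$. For $\varphi\in C_0^\infty(\hat G)$, let
$f=\varphi\circ\Phi_r^{-1}$, extended by zero. Lemma \ref{l:tangent}(b) gives
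\[
\int f^2d\nu_\tau\to\int\varphi^2d\hat\nu_1,\qquad
\tau\int|\nabla f|^2d\nu_\tau=\int\sum_i(V_i^r\varphi)^2\,p^rJ_r\,d\hat\mu
\to\int|\hat\nabla\varphi|^2d\hat\nu_1 .
\]
By the min-max principle, $\limsup\tau\lambda_k(\tau)\le\hat\lambda_k$.

For the converse, take a sequence $\tau\to0$ along which $\tau\lambda_k(\tau)$
tends to its lower limit $\ell$. Let $f_0,\dots,f_k$ be the first orthonormal
eigenfunctions, and put $g_j=f_j\sqrt{p_\tau}$. By \eqref{e:U},
\begin{equation}\label{e:tight}
\tau\int|\nabla g_j|^2d\mu+\int\frac{|x|^2}\tau\,g_j^2\,d\mu\le C .
\end{equation}
Fix $\eta\in(0,1)$. By \eqref{e:smooth}, $g_j$ is within $C\sqrt\eta$ of
$P_{\eta\tau}g_j$ in $L^2(\mu)$. By \eqref{e:smooth} and Lemma
\ref{l:tangent}(a), the functions $r^{Q/2}(P_{\eta\tau}g_j)\circ\Phi_r$ are
precompact in $C^\infty_{loc}$. Since $\eta$ is arbitrary, the functions
$r^{Q/2}g_j\circ\Phi_r$ are precompact in $L^2_{loc}$. Dividing by $\sqrt{p^r}$
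and passing to a subsequence, we obtain $f_j\circ\Phi_r\to\hat f_j$ in
$L^2_{loc}$.

By \eqref{e:tight}, the mass of $f_j^2\nu_\tau$ outside $B(e,Lr)$ is at most
$C/L^2$. Hence $\hat f_0,\dots,\hat f_k$ are orthonormal in $L^2(\hat\nu_1)$. Let
$f=\sum c_jf_j$ and $\hat f=\sum c_j\hat f_j$, where $\sum c_j^2=1$. Then
$\frac\tau2\int|\nabla f|^2d\nu_\tau\le\tau\lambda_k(\tau)$. So
$V_i^r(f\circ\Phi_r)$ is bounded in $L^2_{loc}$, and it converges weakly to
$\hat V_i\hat f$. Lower semicontinuity gives
$\frac12\int|\hat\nabla\hat f|^2d\hat\nu_1\le\ell$. The min-max principle now
yields $\hat\lambda_k\le\ell$.

Finally, the first-layer coordinates $\xi_1,\dots,\xi_d$ satisfy
$\hat V_j\xi_i=\delta_{ij}$ and are standard Gaussian under $\hat\nu_1$. Using
them as test functions gives $\hat\lambda_1\le\frac12$. If equality holds, each
$\xi_i$ is an eigenfunction, which says that $\hat V_i\log\hat p_1=-\xi_i$. Then
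$\hat p_1$ is a multiple of $\exp(-\frac12\sum_{i\le d}\xi_i^2)$. This function
is integrable only if $\fg=\fm_1$. Conversely, if $\fg=\fm_1$, then $\hat\nu_1$
is the standard Gaussian measure and $\hat\lambda_1=\frac12$.
\end{proof}

\begin{remark}
For the example $G=SU(2)$ of \cite[Corollary 4.4]{BHT}, $\hat G$ is the
Heisenberg group. The gap is therefore asymptotic to $\hat\lambda_1/\tau$, where
$\hat\lambda_1<\frac12$ is the Heisenberg gap. We do not compute this number.
Discreteness of the spectrum alone could also be deduced from \eqref{e:BY}.
\end{remark}

The next proof follows the Feynman--Kac method for Schr\"odinger operators, as in
\cite{Si}. Here $\Gamma$ is Euler's function.

\begin{theorem}\label{t:weyl}
Let $G$ be stratified, with the $V_i$ a basis of its first layer. Then, as
$\lambda\to\infty$,
\[
\#\{k:\lambda_k(\tau)\le\lambda\}\sim
p_1(e)\,\mu(B(e,1))\,\frac{\Gamma(Q/2+1)}{\Gamma(Q+1)}\,
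\bigl(2\sqrt2\,\tau\lambda\bigr)^Q .
\]
\end{theorem}

\begin{proof}
By dilation we may take $\tau=1$. By \eqref{e:ground}, $-\cL^1$ is unitarily
equivalent to $-\cL+\frac12F_1$. Put
$U_s=\frac s2F_1\circ\delta_{1/\sqrt s}$. We claim that
\begin{equation}\label{e:L1}
U_s(y)\to|y|^2/8\quad\text{in }L^1_{loc}\text{ as }s\to0 .
\end{equation}
The heat equation gives
$F_1=\frac12\partial_t\log p_t|_{t=1}+\frac12\cL\log p_1$. By \eqref{e:time}, the
contribution of the first term to $U_s$ converges locally uniformly to $|y|^2/8$.
The contribution of the second is
$\frac s4\cL(s\log p_1\circ\delta_{1/\sqrt s})$. It tends to zero in the sense of
distributions, because the function in parentheses stays locally bounded by
\eqref{e:G}. Furthermore, \eqref{e:F} gives
\begin{equation}\label{e:Us}
U_s(y)\ge(1-\eps)|y|^2/8-Cs .
\end{equation}
So $U_s-|y|^2/8$ tends to zero as a distribution, and its negative part tends to
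zero locally uniformly. This proves \eqref{e:L1}.

Let $\omega$ be the bridge of $X$ from $e$ to $e$ in time $1$. The Feynman--Kac
formula and scaling give
\[
\sum_ke^{-s\lambda_k(1)}=p_1(e)\,s^{-Q}\,
\E\int\exp\Bigl(-\int_0^1U_s(y\,\delta_s\omega_u)\,du\Bigr)\mu(dy).
\]
By Jensen's inequality and the right invariance of $\mu$, the expectation is at
most $\int e^{-U_s}d\mu$. By \eqref{e:Us}, its upper limit is at most
\[
\int e^{-|y|^2/8}\mu(dy)=8^{Q/2}\,\Gamma(Q/2+1)\,\mu(B(e,1)).
\]
For each fixed path $\omega$, \eqref{e:L1} and right invariance show that the
integral over $u$ converges to $|y|^2/8$ in $L^1_{loc}(\mu)$. Fatou's lemma then
gives the matching lower limit. Karamata's Tauberian theorem completes the proof.
\end{proof}

\begin{remark}
For $G=\mathbb R$ the formula gives $2\tau\lambda$, in agreement with
$\lambda_k=k/(2\tau)$. The operator $\cL^\tau$ should not be confused with the
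generator of the Mehler-type semigroup on stratified groups studied in \cite{LP},
which is not symmetric in general.
\end{remark}

\section{Hyperboundedness of natural OU-processes}

We first prove a defective logarithmic Sobolev inequality with an almost Gaussian
constant. The passage through the ground state is Rosen's method \cite{Ro}.

\begin{proposition}\label{p:LSI}
For all $\eps,T>0$ there is a constant $C$ such that
\[
\int f^2\log f^2\,d\nu_\tau\le(2+\eps)\,\tau\int|\nabla f|^2d\nu_\tau+C
\]
for all $\tau\le T$ and all $f$ in the form domain with $\int f^2d\nu_\tau=1$.
\end{proposition}

\begin{proof}
We may assume $f\in C_0^\infty(G)$. Put $g=f\sqrt{p_\tau}$ and
$\kappa=\frac18|\nabla\log m|^2$. Since $\log m(X_t)$ is a multiple of a Brownian
motion, $P_sm^{-1/2}=e^{\kappa s}m^{-1/2}$. Hence
$e^{-\kappa s}m^{1/2}P_sm^{-1/2}$ is a symmetric Markov semigroup on
$L^2(\mu/m)$. Its norm from $L^2$ to $L^\infty$ is at most
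$e^{-\kappa s}p_{2s}(e)^{1/2}$. Its quadratic form at $g\sqrt m$ equals
$\frac12\int|\nabla g|^2d\mu+\kappa$.

By \cite[Theorem 2.2.3]{Da}, a symmetric Markov semigroup with form $\mathcal E$
and $L^2$--$L^\infty$ norm at most $e^{M(s)}$ satisfies
$\int v^2\log v^2\le2s\,\mathcal E(v)+2M(s)$ for $\|v\|_2=1$. Taking
$v=|g|\sqrt m$ and $s=\tau$, we get
\[
\int g^2\log(g^2m)\,d\mu\le\tau\int|\nabla g|^2d\mu+\log p_{2\tau}(e).
\]
By \eqref{e:G}, \eqref{e:lower} and $|\log m(x)|\le C|x|$,
\[
\log p_{2\tau}(e)-\log\bigl(m(x)p_\tau(x)\bigr)
\le(1+\eps)\frac{|x|^2}{2\tau}+C .
\]
Integrating this against $g^2\mu$ and adding, we obtain
\[
\int f^2\log f^2d\nu_\tau\le\tau\int|\nabla g|^2d\mu
+(1+\eps)\int\frac{|x|^2}{2\tau}\,g^2d\mu+C .
\]
By \eqref{e:U}, the right side is at most
$2\frac{1+\eps}{1-\eps}\,\tau\int|\nabla f|^2d\nu_\tau+C$. Since $\eps$ is
arbitrary, the claim follows.
\end{proof}

\begin{theorem}\label{t:nelson}
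Let $1<q_1<q_2<\infty$ and $s,\tau>0$.
\begin{enumerate}
\item[(a)] If $q_2-1<(q_1-1)e^{s/\tau}$, then $\cP^\tau_s$ is bounded from
$L^{q_1}(\nu_\tau)$ to $L^{q_2}(\nu_\tau)$.
\item[(b)] If $G$ is not compact and $q_2-1>(q_1-1)e^{s/\tau}$, then it is
unbounded.
\end{enumerate}
In particular, on a non-compact group the number $2$ in Proposition \ref{p:LSI}
cannot be lowered.
\end{theorem}

\begin{proof}
Gross' theorem \cite{Gr}, \cite[Section 5.2]{BGL} states that a defective
logarithmic Sobolev inequality with constant $a$ in front of the Dirichlet form
gives boundedness whenever $q_2-1\le(q_1-1)e^{4s/a}$. Proposition \ref{p:LSI}
allows $a=(4+2\eps)\tau$. This proves (a), and shows that (b) implies the last
assertion.

For (b), we replace $V_i$ by $\sqrt\tau V_i$ so that $\tau=1$, and write $\cP_s$
for the semigroup. Suppose that $\cP_s$ is bounded from $L^{q_1}$ to $L^{q_2}$.
Choose $q\in(1,2)$ such that $q<q_1$ and its conjugate exponent satisfies
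$q'>q_2$. By (a), we can compose $\cP_s$ with bounded maps
$\cP_{s_1}:L^q\to L^{q_1}$ and $\cP_{s_2}:L^{q_2}\to L^{q'}$, with times so close
to the thresholds that
\[
2S:=s+s_1+s_2<\log\frac{q'-1}{q-1}=-2\log(q-1).
\]
Since $\|\cP_Sf\|_2^2=\int f\,\cP_{2S}f\,d\nu_1$, it follows that
\begin{equation}\label{e:absurd}
\cP_S:L^q\to L^2\ \text{ is bounded, although }\ q<1+e^{-S}.
\end{equation}

We contradict this by moving a narrow heat kernel along a geodesic. Fix a small
$\eps>0$ and a large $R$. Below, $c$ and $C$ do not depend on $R$, and the
constants in $O(\eps)$ depend only on $S$ and $q$. As $G$ is not compact, there
is a minimizing geodesic of length $R\cosh(S/2)$ starting at $e$. For
$0\le u\le S$, let $z(u)$ be its point at distance $R\cosh(u/2)$ from $e$. With
$|\dot z|$ denoting the horizontal speed, put
\[
w=|\dot z|+\tfrac12|z|=\tfrac R2e^{u/2},\qquad
\psi_u(x)=p_\eps(z(u)^{-1}x),\qquad \zeta=|z(u)^{-1}x|/\eps .
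\]
By \eqref{e:sym} we also have $\psi_u(x)=p_\eps(x^{-1}z(u))\,m(z(u))/m(x)$.
Theorem \ref{t:kernel} therefore gives
\begin{align*}
\cL\psi_u/\psi_u&\ge(1-\eps)\zeta^2/2-C,&
|\nabla\log\psi_u|&\le(1+\eps)\zeta+C,\\
|\partial_u\log\psi_u|&\le\bigl((1+\eps)\zeta+C\bigr)|\dot z|,&
|\nabla\log p_1(x)|&\le(1+\eps)(|z|+\eps\zeta)+C .
\end{align*}
Combining these and minimizing over $\zeta$, we find
\begin{align*}
\frac{(\partial_u+\cL^1)\psi_u}{\psi_u}
&\ge\frac{1-\eps}2\zeta^2-C
-\bigl((1+\eps)\zeta+C\bigr)\bigl((1+\eps)w+\eps\zeta+C\bigr)\\
&\ge-\bigl(\tfrac12+O(\eps)\bigr)w^2-C=:-k(u).
\end{align*}
By It\^o's formula, $\psi_u(Y_u)\exp(\int_0^uk)$ is a local submartingale. It is
bounded, hence a submartingale. As $\int_0^Sw^2du=R^2(e^S-1)/4$, we obtain
\begin{equation}\label{e:sub}
\cP_S\psi_S\ge c\,\exp\Bigl(-R^2\Bigl(\frac{e^S-1}8+O(\eps)\Bigr)\Bigr)\psi_0 .
\end{equation}

It remains to estimate the norms. For $a\in[1,2]$ and $z=z(u)$,
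\[
\int\psi_u^a\,d\nu_1=m(z)\int p_\eps(y)^a\,p_1(zy)\,\mu(dy).
\]
Restricting to $|y|\le1$ and using \eqref{e:lower}, we see that this is at least
$c\exp(-(\frac12+O(\eps))|z|^2)$. It is at most
$C\exp(-(\frac12-O(\eps))|z|^2)$, by \eqref{e:G} and the inequalities
\[
p_\eps(y)^a\le Ce^{-|y|^2/4\eps},\qquad
|zy|^2\ge(1-4\eps)|z|^2-\frac{|y|^2}{4\eps}.
\]
Together with \eqref{e:sub}, these bounds give
\begin{align*}
\log\frac{\|\cP_S\psi_S\|_2}{\|\psi_S\|_q}
&\ge R^2\Bigl(-\frac{e^S-1}8-\frac14+\frac{\cosh^2(S/2)}{2q}-O(\eps)\Bigr)-C\\
&=R^2\Bigl(\frac{e^S+1}8\Bigl(\frac{1+e^{-S}}q-1\Bigr)-O(\eps)\Bigr)-C .
\end{align*}
For small $\eps$ this tends to infinity with $R$, contradicting \eqref{e:absurd}.
\end{proof}

\begin{remark}
Boundedness in (a) cannot in general be improved to contractivity. Testing a
contraction on $1+\eta\varphi$, with $\varphi$ bounded and centred and
$\eta\to0$, gives $q_2-1\le(q_1-1)e^{2s\lambda_1(\tau)}$. On a non-abelian
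stratified group, $\lambda_1(\tau)=\hat\lambda_1/\tau<1/(2\tau)$ by Theorem
\ref{t:spec}. We leave open the borderline case $q_2-1=(q_1-1)e^{s/\tau}$.
\end{remark}

\subsection{Passage to homogeneous spaces}

Let $M$ be a compact homogeneous space for a right action of $G$, with orbit map
$\pi:G\to M$, as in \cite[Section 4.1]{BHT}. Composition with $\pi$ intertwines
the vector fields and the heat semigroups, and the heat kernel measure on $M$ is
$\pi_*\nu_\tau$. Applying our inequalities to $f\circ\pi$ gives the following.

\begin{corollary}
Corollary \ref{c:LY} and Proposition \ref{p:LSI} hold on $M$ with the same
constants. The spectral gap of the natural OU-process on $M$ is at least
$\lambda_1(\tau)$, and hence at least $(\hat\lambda_1-o(1))/\tau$ as $\tau\to0$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BBBC} D.~Bakry, F.~Baudoin, M.~Bonnefont, D.~Chafa\"\i,
\emph{On gradient bounds for the heat kernel on the Heisenberg group},
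J. Funct. Anal. 255 (2008), 1905--1938.

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux,
\emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BHT} F.~Baudoin, M.~Hairer, J.~Teichmann,
\emph{Ornstein-Uhlenbeck processes on Lie groups},
J. Funct. Anal. 255 (2008), 877--890; arXiv:0711.2419.

\bibitem{BY} F.~Baudoin, G.~Yang,
\emph{Li-Yau inequalities on Dirichlet spaces}, arXiv:2612.09973.

\bibitem{BA} G.~Ben Arous,
\emph{D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique hors du
cut-locus}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 307--331.

\bibitem{Bo} J.-M.~Bony,
\emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de
Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es},
Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{Da} E.~B.~Davies,
\emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

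\bibitem{DM} B.~K.~Driver, T.~Melcher,
\emph{Hypoelliptic heat kernel inequalities on the Heisenberg group},
J. Funct. Anal. 221 (2005), 340--365.

\bibitem{Gr} L.~Gross,
\emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{Le} R.~L\'eandre,
\emph{Minoration en temps petit de la densit\'e d'une diffusion
d\'eg\'en\'er\'ee}, J. Funct. Anal. 74 (1987), 399--414.

\bibitem{Li} H.-Q.~Li,
\emph{Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe
de Heisenberg}, J. Funct. Anal. 236 (2006), 369--394.

\bibitem{LY} P.~Li, S.-T.~Yau,
\emph{On the parabolic kernel of the Schr\"odinger operator},
Acta Math. 156 (1986), 153--201.

\bibitem{LP} F.~Lust-Piquard,
\emph{Ornstein-Uhlenbeck semi-groups on stratified groups}, arXiv:0907.1143.

\bibitem{Ma} G.~A.~Margulis,
\emph{Positive harmonic functions on nilpotent groups},
Soviet Math. Dokl. 7 (1966), 241--244.

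\bibitem{Me} T.~Melcher,
\emph{Hypoelliptic heat kernel inequalities on Lie groups},
Stochastic Process. Appl. 118 (2008), 368--388.

\bibitem{NSW} A.~Nagel, E.~M.~Stein, S.~Wainger,
\emph{Balls and metrics defined by vector fields I},
Acta Math. 155 (1985), 103--147.

\bibitem{NS} R.~W.~Neel, L.~Sacchelli,
\emph{Uniform, localized asymptotics for sub-Riemannian heat kernels, their
logarithmic derivatives, and associated diffusion bridges}, arXiv:2012.12888.

\bibitem{Ne} E.~Nelson,
\emph{The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{OS} D.~Ornstein, L.~Sucheston,
\emph{An operator theorem on $L_1$ convergence to zero with applications to
Markov kernels}, Ann. Math. Statist. 41 (1970), 1631--1639.

\bibitem{Ro} J.~Rosen,
\emph{Sobolev inequalities for weight spaces and supercontractivity},
Trans. Amer. Math. Soc. 222 (1976), 367--376.

\bibitem{Si} B.~Simon,
\emph{Functional integration and quantum physics}, Academic Press, 1979.

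\bibitem{St} K.-T.~Sturm,
\emph{Analysis on local Dirichlet spaces II, III},
Osaka J. Math. 32 (1995), 275--312; J. Math. Pures Appl. 75 (1996), 273--297.

\bibitem{Va} N.~Th.~Varopoulos,
\emph{Small time Gaussian estimates of heat diffusion kernels II},
J. Funct. Anal. 93 (1990), 1--33.

\bibitem{VSC} N.~Th.~Varopoulos, L.~Saloff-Coste, T.~Coulhon,
\emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

\end{thebibliography}
\end{document}
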